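\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym,amsfonts}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\ses}[3]{0\rightarrow#1\rightarrow#2\rightarrow#3\rightarrow0}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{notterm}[thm]{Notation and Terminology}

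\begin{document}

\title{Deformations of higher secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a smooth variety $X$ of dimension $n\geq2$ is embedded by a
large power $L$ of an ample line bundle, then every embedded deformation of
the secant variety $\Sigma_k$ comes from a unique deformation of $X$, for all
$k\leq h^0(L)/(n+1)-7n$. In particular, all but boundedly many of the secant
varieties of a Veronese variety of large degree are rigid. We give effective
bounds for Veronese varieties and for non-hyperelliptic curves.
\end{abstract}

\maketitle

\section{Introduction}

All schemes are defined over $\C$. Let $X\subset\PP^N$ be a smooth irreducible
variety of dimension $n$, embedded by the complete linear series of a line
bundle $L$. For $k\geq1$, write $\Sigma_k$ for the closure of the union of the
$k$-planes spanned by $k+1$ points of $X$. When $L$ is a large power of an
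ample bundle, the dimensions of all the $\Sigma_k$ are known by the work of
Alexander and Hirschowitz \cite{ah1}, \cite{ah2}: they are the expected ones,
and $\Sigma_k$ is a proper subvariety exactly when $k+1<h^0(L)/(n+1)$.

Finer information is available when $k$ is small compared with $L$. The
singularities and syzygies of $\Sigma_k$ are studied in \cite{enp},
\cite{enp2} for curves, in \cite{ullery}, \cite{vermeire} for $k=1$, and in
\cite{clps} for surfaces and for $k\leq2$; determinantal equations are given
in \cite{ap}. For large $n$ and $k$ much less is known. Even for Veronese
varieties the natural determinantal equations do not define $\Sigma_k$
\cite{bb}. Here we consider the position of $\Sigma_k$ in the Hilbert scheme.

\begin{question}\label{q}
Is every small deformation of $\Sigma_k$ in $\PP^N$ the secant variety of a
deformation of $X$? In particular, are the secant varieties of a Veronese
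variety rigid?
\end{question}

Throughout, a subscheme of $\PP^N$ is called \emph{rigid} if the Hilbert scheme
is smooth at the corresponding point and the $\operatorname{PGL}_{N+1}$-orbit of
that point is open.

The closest earlier results are of two kinds. Generic determinantal varieties
are secant varieties, and their deformations have been studied by Svanes
\cite{svanes} and by Kleppe and Mir\'o-Roig \cite{kmr}, among others; this work
relies on the determinantal structure. Deformations of the affine cone over
$X$ itself were compared with those of $X$ by Schlessinger \cite{schl}, Mumford
\cite{mumford} and Wahl \cite{wahl}. We know of no earlier answer to
Question~\ref{q} for sufficiently positive embeddings of an arbitrary variety,
even for $k=1$. We answer it for all but a bounded number of the proper secant
varieties.

\begin{thm}\label{intro}
Let $X$ be a smooth projective variety of dimension $n\geq2$, and let $A$ be
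ample. There is an $a_0$ such that the following hold for $L=A^a$, $a\geq a_0$,
and for all
$$1\leq k\leq\frac{h^0(L)}{n+1}-7n.$$
\begin{enumerate}
\item Every deformation of $\Sigma_k$ in $\PP^N$ over a local Artin ring is the
secant scheme of a unique deformation of $X$ in $\PP^N$. The formal germ of the
Hilbert scheme at $[\Sigma_k]$ is thereby a closed subscheme of the germ at $[X]$.
\item Every point of a neighborhood of $[\Sigma_k]$ in the Hilbert scheme is the
$k$-th secant variety of a smooth deformation of $X$.
\item $h^0(N_{\Sigma_k}(-1))=N+1$, and $H^0(N_{\Sigma_k}(-j))=0$ for $j\geq2$.
\item If $H^1(\OO_X)=H^1(T_X)=0$, then $\Sigma_k$ is rigid.
\end{enumerate}
\end{thm}

The range of $k$ is best possible up to the value of the constant $7n$
(Remark~\ref{sharp}). For $(\PP^n,\OO(d))$ with $n\geq2$ and $d\geq9$ we obtain
rigidity whenever $k(n+1)\leq\binom{n+d-4}{n}$ (Corollary~\ref{veronese}). For a
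non-hyperelliptic curve of genus $g\geq3$ and degree at least $6g+2k-1$, the two
germs in (1) are isomorphic (Theorem~\ref{forcurves}). In higher dimension we
do not claim that every deformation of $X$ has a flat secant scheme, although
this is so generically (Corollary~\ref{components}).

The proof uses no equations of $\Sigma_k$, and does not assume it to be normal.
As in \cite{bertram} and \cite{vermeire}, we move the computation to the secant
bundle over the Hilbert scheme of points, and from there to blow-ups of $X$.
A comparison of limits of tangent spaces shows that a normal vector field on
$\Sigma_k$ can have a pole only along the boundary of the secant bundle. That
boundary is swept out by tangential projections of $X$, and restricting to them
lets us descend from $k$ to $k-1$.

\section{Preliminaries}

\begin{notterm}\label{setup}
Put $V=H^0(X,L)$, and let $\widehat{\Sigma}_k\subset V^*$ be the affine cone over
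$\Sigma_k$. For a finite subscheme $Y\subset X$, let $\spn{Y}$ be the image of
$H^0(L|_Y)^*\rightarrow V^*$. We call $Y$ \textbf{independent} if this map is
injective. If $Y\cup Y'$ is independent, then
$\spn{Y}\cap\spn{Y'}=\spn{Y\cap Y'}$. For a finite scheme $\xi$ we write $2\xi$
for the scheme defined by $\I_\xi^2$, and we set $T_\xi=\spn{2\xi}$. Thus $T_x$
is the affine tangent space of $X$ at $x$.

A \textbf{\boldmath $j$-fold collision} at $y\in X$ is a scheme supported at $y$
which is a flat limit of disjoint unions of $j$ double points
$2z_1\cup\dots\cup2z_j$. It has length $j(n+1)$, it contains $2y$, and its ideal
contains $\m_y^{2j}$.

The subschemes of length $m$ having at least $m-1$ distinct points form a smooth
irreducible open subset of $\Hilb^mX$. They are local complete intersections, so
the schemes $2\xi$ form a flat family of length $m(n+1)$. We use the following
objects:
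\begin{itemize}
\item $H_m$ is the open subset of such $\xi$ for which $2\xi$ is independent;
\item $\N_m$ is the vector bundle on $H_m$ with fibers $V^*/T_\xi$, so that
$H_1=X$ and $\N_1\otimes L$ is the normal bundle $N_X$ of $X$ in $\PP^N$;
\item $\E_L$ and $\E_{\OO}$ are the bundles on $H_m$ with fibers $H^0(L|_\xi)$
and $H^0(\OO_\xi)$;
\item $B_m=\{(\xi,v):\xi\in H_m,\ v\in\spn{\xi}\}$ is the total space of
$\E_L^*$, and $s:B_m\rightarrow V^*$ is the map $(\xi,v)\mapsto v$;
\item $Z\subset B_m$ is the zero scheme of the determinant of the pairing
$\E_{\OO}\otimes\E_L\rightarrow\OO$, $f\otimes g\mapsto v(fg)$.
\end{itemize}
Pullbacks to $B_m$ of bundles on $H_m$ keep the same names. For $U\subset X$ open,
$H_m(U)$ and $B_m(U)$ denote the loci where $\xi\subset U$. The closure of
$s(B_{k+1})$ is $\widehat{\Sigma}_k$ as soon as $H_{k+1}\neq\emptyset$.
\end{notterm}

Over a reduced $\xi$, the scheme $Z$ is the union of the $m$ coordinate
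hyperplanes of $\spn{\xi}$. It contains no fiber of $B_m\rightarrow H_m$, because
each $\xi$ is Gorenstein. Hence $Z$ is a reduced divisor, every component of which
dominates $H_m$. The first lemma is a form of Terracini's lemma.

\begin{lemma}\label{terracini}
The differential of $s$ at $(\xi,v)$ takes values in $T_\xi$. If
$(\xi,v)\notin Z$, it is an isomorphism onto $T_\xi$.
\end{lemma}

\begin{proof}
Take a tangent vector lying over $\theta\in\Hom(\I_\xi/\I_\xi^2,\OO_\xi)$. Up to
sign, its image in $V^*$ takes the value $v(\theta(f))$ on
$f\in H^0(\I_\xi\otimes L)$. This is zero for $f\in H^0(\I_\xi^2\otimes L)$, which
is the first claim. Suppose the image is zero. As $2\xi$ is independent,
$H^0(\I_\xi\otimes L)$ surjects onto $\I_\xi/\I_\xi^2\otimes L$, so $v$ annihilates
the submodule $\operatorname{im}(\theta)\otimes L$ of $L|_\xi$. Off $Z$ this forces
$\theta=0$. The vector is then tangent to $\spn{\xi}$, hence zero. Finally
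$\dim B_m=m(n+1)=\dim T_\xi$.
\end{proof}

Let $\xi'$ be a set of $m-1$ distinct points. Let $X'\rightarrow X$ be the blow-up
of $\xi'$, with exceptional divisor $E$ (for curves, $X'=X$ and $E=\xi'$), and put
$$L'=L(-2E),\qquad V'=H^0(X',L')=H^0(X,\I_{\xi'}^2\otimes L).$$
The variety $X'=\PP(\I_{\xi'})$ parametrizes the schemes of length $m$ containing
$\xi'$, and we write $\xi'+x$ for the scheme given by $x\in X'$. The role of
$(X',L')$ in the local geometry of secant varieties is well known; see \cite{cr},
\cite{enp2}, \cite{ullery}.

\begin{lemma}\label{slice}
Suppose that $\xi'+x\in H_m$ for all $x\in X'$.
\begin{enumerate}
\item With $P^1$ denoting first principal parts, there is an exact sequence
$$\ses{P^1(L')^*}{V'^*\otimes\OO_{X'}}{\N_m|_{X'}}.$$
\item For $v'\in\spn{\xi'}$, the morphism $X'\rightarrow B_m$,
$x\mapsto(\xi'+x,v')$, has image in $Z$ and pulls $\OO(Z)$ back to $L'^{-1}$.
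\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\xi=\xi'+x$. We must identify the surjection
$V'\rightarrow\I_{\xi'}^2/\I_\xi^2\otimes L$ with the map taking $1$-jets of
sections of $L'$ at $x$. This is clear if $x\notin E$. If $x\in E$, choose
coordinates with $\I_\xi=(z_1^2,z_2,\dots,z_n)$. Then $\I_{\xi'}^2/\I_\xi^2$ has
basis $z_1^2,z_1^3,z_1z_2,\dots,z_1z_n$. Substituting $z_i=z_1u_i$ for $i\geq2$ and
dividing by $z_1^2$ sends this basis to $1,z_1,u_2,\dots,u_n$, and sends $\I_\xi^2$
into $(z_1,u_2,\dots,u_n)^2$.

(2) The pairing defined by $v'$ factors through $\OO_{\xi'}$, so it is degenerate.
On $X'$ we have $\ses{L(-E)}{\E_L}{H^0(L|_{\xi'})\otimes\OO}$, and similarly for
$\E_\OO$. Therefore $\OO(-Z)=\det\E_\OO\otimes\det\E_L$ pulls back to $L(-2E)$.
\end{proof}

\begin{lemma}\label{divisors}
A general point of a prime divisor in $H_m$ contains a general set of $m-1$ points;
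that is, a set belonging to any prescribed dense open subset of the $(m-1)$-st
symmetric product.
\end{lemma}

\begin{proof}
For the divisor of non-reduced schemes, take the support. Any other prime divisor
comes from a prime divisor $D\subset X^m$. If none of the $m$ projections
$D\rightarrow X^{m-1}$ were dominant, then $D$ would be a union of fibers of each
projection $X^m\rightarrow X^{m-1}$, and so would equal $X^m$.
\end{proof}

We collect our hypotheses in one condition.

\begin{notation}\label{condition}
For $k\geq1$, we say that $L$ satisfies $D_k$ if the following hold.
\begin{enumerate}
\item Let $\xi'$ be a general set of $k$ points. Let $\xi\supset\xi'$ be any scheme
of length $k+1$, let $y\in X$ be any point, and let $\mu\in\{0,1,2\}$ be the length
of $\xi$ at $y$. Then $2\xi\cup Y$ is independent for every $(\mu+1)$-fold collision
$Y$ at $y$.
\item For $0\leq j\leq k$ and a general set $\xi'$ of $j$ points, the map
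$V'^*\rightarrow H^0(X',\N_{j+1}|_{X'})$ is surjective.
\end{enumerate}
By adding general points, one sees that (1) remains true with any $j\leq k$ in place
of $k$. In particular Lemma~\ref{slice} applies to the sets $\xi'$ in (2).
\end{notation}

\begin{lemma}\label{consequences}
Suppose that $L$ satisfies $D_k$.
\begin{enumerate}
\item Let $2\leq m\leq k+1$, and let $\xi'$ be a general point of $H_{m-1}$ or of a
prime divisor in $H_{m-1}$. For general $y,y'\in X$, the schemes $\xi'+y$ and
$\xi'+y'$ lie in $H_m$, and
$$V^*/T_{\xi'}\rightarrow V^*/T_{\xi'+y}\oplus V^*/T_{\xi'+y'}$$
is injective.
\item For a general set $\xi'$ of $k$ points,
$H^0(X',\N_{k+1}\otimes L'^{-j})=0$ for all $j\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{divisors}, $\xi'+y$ contains a general set of $m-1$ points. So
$2(\xi'+y+y')$ is independent by $D_k(1)$, and
$T_{\xi'+y}\cap T_{\xi'+y'}=T_{\xi'}$.

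(2) This is a standard argument in the theory of extensions; cf.\ \cite{lvovsky}.
It is enough to treat $j=1$. Suppose $\sigma$ is a nonzero section. By $D_k(2)$ there
is a linear map $\varphi:V'\rightarrow V'^*$ such that $\varphi(f)$ induces
$f\sigma$, and $\varphi$ is injective. If $f(x)=0$, then $\varphi(f)$ lies in the
fiber of $P^1(L')^*$ at $x$. Hence $\dim V'-1\leq n+1$. But $D_k(1)$ gives
$\dim V'\geq2(n+1)$.
\end{proof}

\section{Condition $D_k$}

For curves, the second part of the condition is a statement about Gaussian maps,
as in \cite{mumford}, \cite{wahl}.

\begin{prop}\label{Dcurves}
Let $X$ be a non-hyperelliptic curve of genus $g\geq3$. If $\deg L\geq6g+2k-1$, then
$L$ satisfies $D_k$.
\end{prop}

\begin{proof}
The divisor $2\xi\cup Y$ has degree $2k+4$, so (1) is clear. For (2) we have
$\deg L'\geq6g-1$. By Lemma~\ref{slice} and Serre duality it suffices to show that
$$V'\otimes H^0(K_X)\rightarrow H^0(P^1(L')\otimes K_X)$$
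is surjective. Let $M$ be the kernel of $H^0(K_X)\otimes\OO\rightarrow K_X$, and let
$C^*$ be the conormal bundle of the canonical curve, so that
$$\ses{C^*\otimes K_X\otimes L'}{M\otimes L'}{K_X^2\otimes L'}.$$
We claim that $H^1(C^*\otimes K_X\otimes L')=0$. If $g=3$, this is a line bundle of
degree at least $5$. If $g\geq4$, the canonical ideal is generated in degree at most
$3$ by Petri's theorem, so the bundle is a quotient of a sum of copies of the
non-special bundle $L'\otimes K_X^{-2}$.

It follows that $H^1(M\otimes L')=0$, so $V'\otimes H^0(K_X)$ surjects onto
$H^0(K_X\otimes L')$. It also follows that the Gaussian map from the kernel
$H^0(M\otimes L')$ to $H^0(K_X^2\otimes L')$ is surjective. Since
$P^1(L')\otimes K_X$ is an extension of $K_X\otimes L'$ by $K_X^2\otimes L'$, we are
done.
\end{proof}

In higher dimensions one vanishing gives the second part.

\begin{lemma}\label{parttwo}
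Let $n\geq2$ and assume $D_k(1)$. If
$$H^{n-1}(X,\Omega_X\otimes K_X\otimes L\otimes\I_{\xi'})=0$$
for a general set $\xi'$ of $k$ points, then $D_k(2)$ holds.
\end{lemma}

\begin{proof}
The vanishing passes to subsets of $\xi'$, so let $\xi'$ be general of length
$j\leq k$.

Suppose $n\geq3$. The hypothesis says that $H^1(T_X\otimes L^{-1})=0$, and with
Kodaira vanishing we get $H^1(X,P^1(L)^*)=0$. Removing the points of $\xi'$, which
have codimension at least $3$, does not change $H^0$ or $H^1$ of a vector bundle.
By Lemma~\ref{slice}, every section of $\N_{j+1}$ on $X'\setminus E$ therefore comes
from $V'^*$.

Suppose $n=2$. By Lemma~\ref{slice}, $L'$ defines an unramified morphism, so it is
ample and $H^1(L'^{-1})=0$. It remains to prove $H^1(T_{X'}\otimes L'^{-1})=0$. The
dual of this group is $H^1(\Omega_{X'}\otimes F)$, where $F=(K_X\otimes L)(-E)$.
Writing $b$ for the blow-up, we have
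$$\ses{b^*\Omega_X\otimes F}{\Omega_{X'}\otimes F}{\Omega_E\otimes F}.$$
The left term has no $H^1$ by hypothesis, and the right term has degree $-1$ on each
component of $E$.
\end{proof}

The first part of $D_k$ concerns schemes in special position. The next lemma, in the
spirit of the trisecant lemma, reduces it to a statement about general points.

\begin{lemma}\label{position}
Let $n\geq2$. Assume that
\begin{enumerate}
\item[(a)] every subscheme of $X$ of length at most $17(n+1)$ is independent;
\item[(b)] a general union of $k$ fat points, of which $\min(k,13)$ are triple and
the others double, is independent.
\end{enumerate}
Then $D_k(1)$ holds.
\end{lemma}

\begin{proof}
Let $W\subset V^*$ be the closure of the union of all spaces
$T_{z_1}+\dots+T_{z_5}$. Then $\dim W\leq5(2n+1)<13n$. We first show that for general
$(x_1,\dots,x_k)$,
\begin{equation}\label{few}
a_i\in T_{x_i}\ \text{ and }\ \textstyle\sum a_i\in W
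\quad\Longrightarrow\quad\text{at most $12$ of the $a_i$ are nonzero.}
\end{equation}
Consider the variety of tuples $(x_i,a_i)$ with $a_i\in T_{x_i}$ and $\sum a_i\in W$.
Stratify it according to whether each $a_i$ is zero, is a nonzero element of
$\spn{x_i}$, or lies outside $\spn{x_i}$. If (\ref{few}) fails, there is an
irreducible component $Q$ of a stratum which dominates $X^k$ and on which, say,
$a_1,\dots,a_{13}$ are nonzero.

At a general point of $Q$, the differential of $Q\rightarrow X^k$ is surjective and
the differential of $\sum a_i$ has rank less than $13n$. Hence there is a tangent
vector to $Q$ such that $\sum\dot a_i=0$, such that $\dot x_i=0$ for $i>13$, and such
that $\dot x_i\neq0$ for some $i\leq13$. Near each $x_i$ choose coordinates and a
lift $\gamma$ of the embedding to $V^*$. Write
$a_i=c_i\gamma(x_i)+\sum_pb_{ip}\partial_p\gamma(x_i)$. Then
$$\dot a_i=\dot c_i\gamma(x_i)+\sum_p(c_i\dot x_{ip}+\dot b_{ip})\partial_p\gamma(x_i)
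+\sum_{p,q}b_{ip}\dot x_{iq}\partial_p\partial_q\gamma(x_i).$$
By (b), the relation $\sum\dot a_i=0$ implies, for each $i$, that the symmetric
product of $b_i$ and $\dot x_i$ is zero and that $c_i\dot x_i+\dot b_i=0$. Take $i$
with $\dot x_i\neq0$. Then $b_i=0$. By the definition of the strata, $b_i$ vanishes
identically on $Q$, so $\dot b_i=0$ and hence $c_i=0$. This contradicts $a_i\neq0$,
and proves (\ref{few}).

Now let $\xi'=\{x_1,\dots,x_k\}$ be general, and let $\xi$, $y$, $Y$ be as in
$D_k(1)$. Let $\eta$ be the connected component of $\xi$ not contained in $\xi'$. The
scheme $2\xi\cup Y$ is the disjoint union of $2\eta\cup Y$ and some of the $2x_i$. If
it is not independent, there is a nontrivial relation $w=\sum a_i$, where
$w\in\spn{2\eta}+\spn{Y}$ and the $a_i\in T_{x_i}$ belong to the remaining components.
The schemes $2\eta$ and $Y$ are independent, and are limits of at most two and at most
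three double points respectively. Thus $w\in W$. By (\ref{few}) the relation is
supported on a scheme of length at most $(5+12)(n+1)$, contrary to (a).
\end{proof}

We use the following theorem of Alexander and Hirschowitz \cite[Theorem 1.1]{ah2}.
Given an ample line bundle $A$ on a projective variety $X$ and an integer $e$, there
is an $a_0$ such that, for every $a\geq a_0$ and every general union $Y$ of any number
of fat points of multiplicities at most $e$, the map
$H^0(A^a)\rightarrow H^0(A^a|_Y)$ has maximal rank.

\begin{prop}\label{Dgeneral}
Let $n\geq2$ and let $A$ be ample. For $a\gg0$, the bundle $L=A^a$ satisfies $D_k$ for
all $1\leq k\leq h^0(L)/(n+1)-7n$.
\end{prop}

\begin{proof}
Hypothesis (a) of Lemma~\ref{position} holds for $a\gg0$. The scheme in (b) has length
at most $k(n+1)+13\binom{n+1}{2}\leq h^0(L)$, so (b) follows from the theorem just
quoted, with $a_0$ independent of $k$.

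If $n\geq3$, the hypothesis of Lemma~\ref{parttwo} does not involve $\xi'$ and follows
from Serre vanishing. If $n=2$, fix an injection
$(A^{-c})^{\oplus2}\rightarrow\Omega_X\otimes K_X$. For $a\gg0$ we have
$k\leq h^0(A^a)/3\leq h^0(A^{a-c})$, so $k$ general points impose independent
conditions on $A^{a-c}$. Hence the sections of $\Omega_X\otimes K_X\otimes L$ surject
onto its restriction to $\xi'$. Since $H^1(\Omega_X\otimes K_X\otimes L)=0$ for
$a\gg0$, the hypothesis holds in this case too.
\end{proof}

For Veronese varieties, regularity gives an effective statement.

\begin{prop}\label{Dveronese}
Let $X=\PP^n$ with $n\geq2$, and let $d\geq5$. If $k$ general double points impose
independent conditions on forms of degree $d-4$, then $\OO(d)$ satisfies $D_k$.
\end{prop}

\begin{proof}
If the ideal $\mathcal J$ of a finite scheme is $e$-regular, then $\mathcal J(e)$ is
globally generated, and so $\m_x\mathcal J$ is $(e+1)$-regular for every point $x$. By
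hypothesis $\I_{\xi'}^2$ is $(d-3)$-regular. Hence $(\I_{\xi'}\m_x\m_y)^2$ is
$(d+1)$-regular for all $x,y$, and defines an independent scheme. When $x$ is the
support of $\I_{\xi'}/\I_\xi$, this scheme contains $2\xi$ and has multiplicity
$2\mu+2$ at $y$, so it contains $Y$. This proves $D_k(1)$.

For $n\geq3$, Lemma~\ref{parttwo} applies because $H^1(T_{\PP^n}(-d))=0$. Let $n=2$.
Taking a general directional derivative of forms of degree $d-4$ shows that $\xi'$
imposes independent conditions in degree $d-5$. Thus $\I_{\xi'}$ is $(d-4)$-regular.
As $\Omega_{\PP^2}$ is a $2$-regular vector bundle, $\Omega_{\PP^2}\otimes\I_{\xi'}$ is
$(d-2)$-regular, and $H^1(\Omega_{\PP^2}\otimes\I_{\xi'}(d-3))=0$.
\end{proof}

\section{Main Results}

We write $B=B_{k+1}$ and $\Sigma=\Sigma_k$. The first step is to control the
singularities of $\Sigma$ in codimension one. Comparing tangent spaces is the method
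of Chiantini and Ciliberto \cite{cc} for proving that a general point of $\Sigma$ lies
on a unique secant plane. We apply it along a divisor, and to limits of secant planes.

\begin{prop}\label{etale}
Assume $D_k(1)$. Then $s:B\setminus Z\rightarrow\widehat\Sigma$ is \'etale on an open
set $G$ whose complement in $B\setminus Z$ has codimension at least two. On $G$, the
normal sheaf of $\widehat\Sigma$ in $V^*$ pulls back to $\N_{k+1}$.
\end{prop}

\begin{proof}
The second claim follows from the first and Lemma~\ref{terracini}. Let
$D\subset B\setminus Z$ be a prime divisor, and let $(\xi,v)$ be a general point of
$D$. By Lemma~\ref{divisors}, $D_k(1)$ applies to $\xi$. By Lemma~\ref{terracini}, the
closure $\Delta$ of $s(D)$ is a divisor in $\widehat\Sigma$, and its tangent space
$T_v\Delta$ is a hyperplane in $T_\xi$.

Embed $B$ in $V^*\times\Hilb^{k+1}X\times\operatorname{Gr}((k+1)(n+1),V^*)$ by
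$(\xi,v)\mapsto(v,\xi,T_\xi)$, and let $\Gamma$ be the closure. The part of $\Gamma$
over $H_{k+1}$ is $B$, and the projection $p:\Gamma\rightarrow\widehat\Sigma$ is proper
and surjective. We show that $p^{-1}(v)$ is a single point. Let $(v,\xi^*,T^*)$ be a
point of it.

On the smooth locus of the normalization of $\Gamma$, the differential of the map to
$V^*$ takes values in the tautological subbundle of the Grassmannian, since it does so
on $B$. Every component of the preimage of $\Delta$ which dominates $\Delta$ is a
divisor. It therefore meets that smooth locus, and is generically \'etale over
$\Delta$. As $v$ is general in $\Delta$, we conclude that $T_v\Delta\subset T^*$. Hence
\begin{equation}\label{codimone}
\dim T^*/(T^*\cap T_\xi)\leq1.
\end{equation}

The pair $(\xi^*,T^*)$ is the limit along an arc of pairs $(\xi(t),T_{\xi(t)})$, where
$\xi(t)$ consists of distinct points $z_0(t),\dots,z_k(t)$. Suppose that at some point
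$y$ the length of $\xi^*$ exceeds the length $\mu$ of $\xi$. Choose $\mu+1$ of the
$z_i(t)$ tending to $y$, and let $Y$ be the limit of the corresponding double points.
By $D_k(1)$ the scheme $2\xi\cup Y$ is independent. So $\spn{Y}$ is the limit of the
spans of these double points; it lies in $T^*$ and has dimension $(\mu+1)(n+1)$. On
the other hand $\spn{Y}\cap T_\xi=\spn{Y\cap2\xi}$ has dimension at most $\mu(n+1)$.
This contradicts (\ref{codimone}). Thus $\xi^*$ and $\xi$ have the same cycle.

If $\xi^*\neq\xi$, then $n\geq2$, and the two schemes have different components
$\eta^*\neq\eta$ of length two at one point. The scheme $2\eta^*$ lies in a $3$-fold
collision, so $2\xi\cup2\eta^*$ is independent, and as before
$\spn{2\eta^*}\subset T^*$. Choose coordinates in which $\eta$ and $\eta^*$ point along
the first two axes. The coordinate ring of $2\eta\cap2\eta^*$ then has basis
$1,z_1,\dots,z_n,z_1z_2$. So $\spn{2\eta^*}\cap T_\xi$ has codimension
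$2(n+1)-(n+2)=n\geq2$ in $\spn{2\eta^*}$, again contradicting (\ref{codimone}).

Therefore $\xi^*=\xi$, and $p^{-1}(v)$ is the single point $(\xi,v)$. The proper map
$p$ is unramified there by Lemma~\ref{terracini}, so it is a closed immersion over a
neighborhood of $v$. Being surjective onto a reduced scheme, it is an isomorphism over
that neighborhood.
\end{proof}

Fix finitely many affine open sets $U_\alpha=\{f_\alpha\neq0\}$, $f_\alpha\in V$, such
that any $k+1$ points of $X$ lie in a common $U_\alpha$. Then the $B_m(U_\alpha)$ cover
$B_m$ for $m\leq k+1$.

Let $U\subset X$ be an affine open set and let $c\in H^0(U,N_X)$. Lift $c$ to
$\tilde c\in V^*\otimes H^0(U,L)$, and define a section of $\N_m$ on $B_m(U)$ by
$$c^{[m]}(\xi,v)=v(\tilde c|_\xi)\bmod T_\xi.$$
This is independent of the lift when $\xi$ is reduced, hence always. It is linear in
$v$. In general we say that a rational section $\sigma$ of $\N_m$ on $B_m$ has
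\emph{degree $\ell$} if $\sigma(\xi,tv)=t^\ell\sigma(\xi,v)$.

\begin{prop}\label{fields}
Assume $D_k$. Let $\ell\leq1$, and let $(c_{\alpha\beta})$ be a \v Cech $1$-cocycle
with values in $N_X$, taken to be zero unless $\ell=1$. Let $\sigma_\alpha$ be sections
of $\N_{k+1}$ on $B(U_\alpha)\setminus Z$, of degree $\ell$, with
$\sigma_\alpha-\sigma_\beta=c_{\alpha\beta}^{[k+1]}$.
\begin{enumerate}
\item If $\ell<0$, then $\sigma_\alpha=0$.
\item If $\ell=0$, then the $\sigma_\alpha$ are induced by a unique vector of $V^*$.
\item If $\ell=1$, then $\sigma_\alpha=\nu_\alpha^{[k+1]}$ for unique
$\nu_\alpha\in H^0(U_\alpha,N_X)$, and $\nu_\alpha-\nu_\beta=c_{\alpha\beta}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: there is no pole along $Z$.} Let $j\geq0$ be minimal such that every
$\sigma_\alpha$ extends to a section of $\N_{k+1}(jZ)$, and suppose $j>0$. The
differences $\sigma_\alpha-\sigma_\beta$ are regular, so the $\sigma_\alpha$ define a
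global section of $\N_{k+1}(jZ)|_Z$. Let $\xi'$ be a general set of $k$ points and let
$v'\in\spn{\xi'}$. By Lemma~\ref{slice}(2), this section pulls back to a section of
$\N_{k+1}\otimes L'^{-j}$ on $X'$, which is zero by Lemma~\ref{consequences}(2). The
images of these maps $X'\rightarrow Z$ are dense in the reduced divisor $Z$. So the
section is zero, contrary to the minimality of $j$.

The $\sigma_\alpha$ are therefore polynomial in $v$, which proves (1). From now on
$\ell\in\{0,1\}$.

\emph{Step 2: descent.} Let $2\leq m\leq k+1$. Suppose we are given sections
$\sigma^m_\alpha$ of $\N_m$ on $B_m(U_\alpha)$, of degree $\ell$, with differences
$c_{\alpha\beta}^{[m]}$. We claim that there are unique sections $\sigma_\alpha^{m-1}$
with the same properties for $m-1$ and such that
\begin{equation}\label{descent}
\sigma_\alpha^m(\xi'+x,v')=\sigma_\alpha^{m-1}(\xi',v')\bmod T_{\xi'+x}
\end{equation}
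for general $\xi'$ and $x$, and all $v'\in\spn{\xi'}$.

Let $\xi'$ be a general set of $m-1$ points, so that it lies in every $U_\alpha$. Fix
$v'\in\spn{\xi'}$ and an index $\alpha_0$. The sections
$$x\longmapsto\sigma^m_\alpha(\xi'+x,v')-c_{\alpha\alpha_0}^{[m-1]}(\xi',v')$$
of $\N_m$, defined on the preimages of the $U_\alpha$ in $X'$, agree on overlaps. By
$D_k(2)$, the resulting global section comes from $V'^*=V^*/T_{\xi'}$. Thus for each
$\alpha$ there is a vector $\sigma_\alpha^{m-1}(\xi',v')$ satisfying (\ref{descent}),
and it is unique by Lemma~\ref{consequences}(1).

To see that these vectors form a regular section, let $\xi_0'$ be a general point of
$H_{m-1}(U_\alpha)$ or of a prime divisor in it. Choose $y,y'\in U_\alpha$ as in
Lemma~\ref{consequences}(1). Near $\xi'_0$, the bundle $\N_{m-1}$ is a subbundle of
the bundle with fibers $V^*/T_{\xi'+y}\oplus V^*/T_{\xi'+y'}$. The regular section
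$$\big(\sigma_\alpha^m(\xi'+y,v'),\ \sigma_\alpha^m(\xi'+y',v')\big)$$
lies in this subbundle for general $\xi'$, hence for all $\xi'$ near $\xi_0'$. So
$\sigma_\alpha^{m-1}$ is regular in codimension one on the smooth variety
$B_{m-1}(U_\alpha)$, and therefore everywhere. Its degree and the formula for the
differences follow from uniqueness.

\emph{Step 3: conclusion.} Start with $\sigma_\alpha^{k+1}=\sigma_\alpha$ and descend
to $m=1$. If $\ell=1$, then $\sigma^1_\alpha$ is a section $\nu_\alpha$ of
$\N_1\otimes L=N_X$ on $U_\alpha$, and $\nu_\alpha-\nu_\beta=c_{\alpha\beta}$. Suppose
that $\sigma_\alpha^{m-1}=\nu_\alpha^{[m-1]}$. By (\ref{descent}), the difference
$\sigma_\alpha^m-\nu_\alpha^{[m]}$ vanishes on the $m\geq2$ coordinate hyperplanes of
a general fiber $\spn{\xi}$. It is linear on the fiber, so it is zero. By induction
$\sigma_\alpha=\nu_\alpha^{[k+1]}$.

If $\ell=0$, the $\sigma_\alpha^1$ form a global section of $\N_1$ on $X$. It comes
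from a vector of $V^*$ by $D_k(2)$, and (\ref{descent}) shows that the same vector
induces every $\sigma_\alpha^m$.

Uniqueness follows from the uniqueness in Step 2, together with the fact that
$T_x\cap T_y=0$ for $x\neq y$.
\end{proof}

Let $R$ be a local Artin $\C$-algebra, and let $\X\subset\PP^N_R$ be a flat deformation
of $X$, with punctured affine cone $\X^\times$. Its \emph{secant scheme}
$\Sigma_k(\X)\subset\PP^N_R$ is defined by the forms $F$ for which
$F(v_0+\dots+v_k)$ vanishes on the $(k+1)$-fold product of $\X^\times$ over $R$.

The construction of $B$ over $R$ gives a deformation $B(\X)$ of $B$, with a map
$s:B(\X)\rightarrow V^*_R$. It is flat over $R$, because $\X$ and $\OO_\X(1)$ are
trivial deformations on each $U_\alpha$. On a flat $R$-scheme with integral closed
fiber, a function vanishing on a nonempty open set is zero. An open subset of
$(\X^\times)^{k+1}$ is \'etale over $B(\X)$, and so $\Sigma_k(\X)$ is the
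scheme-theoretic image in $\PP^N_R$ of any nonempty open subset of $B(\X)\setminus Z$.

We write $N_\Sigma=\mathcal Hom(\I_\Sigma,\OO_\Sigma)$, and $\Hilb$ for the Hilbert
scheme of $\PP^N$.

\begin{thm}\label{main}
Suppose that $L$ satisfies $D_k$.
\begin{enumerate}
\item For every flat deformation $\cS\subset\PP^N_R$ of $\Sigma$ over a local Artin
$\C$-algebra, there is a unique flat deformation $\X\subset\PP^N_R$ of $X$ with
$\Sigma_k(\X)=\cS$. The assignment $\cS\mapsto\X$ is a closed immersion of formal germs
$(\Hilb,[\Sigma])\rightarrow(\Hilb,[X])$.
\item $H^0(N_\Sigma(-1))=V^*$, and $H^0(N_\Sigma(-j))=0$ for $j\geq2$.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with (2). A section of $N_\Sigma(-j)$ is a homogeneous normal field on the
punctured cone. By Proposition~\ref{etale} it gives a section of $\N_{k+1}$ of degree
$1-j$ on $G$, which extends to $B\setminus Z$. This construction is injective, as
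$N_\Sigma$ is torsion free. Now apply Proposition~\ref{fields}, noting that every
vector of $V^*$ defines a section of $N_\Sigma(-1)$.

For (1), first observe that an inclusion $\Sigma_k(\X)\subset\cS$ is automatically an
equality. Indeed, the map from $B(\X)$ to the cone over $\cS$ is then \'etale along
$G$, being a map of flat $R$-schemes which is \'etale on closed fibers. A local
function on $\cS$ vanishing on $\Sigma_k(\X)$ thus vanishes on a nonempty open set, and
is zero. The inclusion is preserved by base change, so the equality is too.

We argue by induction on the length of $R$. Choose $0\neq\epsilon\in\m_R$ with
$\epsilon\m_R=0$, and put $\bar R=R/(\epsilon)$. Let $\bar\X$ be the unique deformation
over $\bar R$ with secant scheme $\cS_{\bar R}$. Since $U_\alpha$ is smooth and affine,
$\bar\X|_{U_\alpha}$ lifts to a flat closed subscheme $\X_\alpha$ of the chart
$\{f_\alpha\neq0\}$ of $\PP^N_R$. This gives a map
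$s_\alpha:B(\X_\alpha)\rightarrow V_R^*$.

Let $F$ be a local section of the ideal of the punctured cone over $\cS$. Then
$s_\alpha^*F$ vanishes modulo $\epsilon$, so it lies in $\epsilon\OO\cong\OO_B$. If $F$
reduces to zero modulo $\m_R$, then by flatness $F\in\m_R\I_\cS$, and $s_\alpha^*F=0$.
We therefore get a homomorphism
$$s^*\I_{\widehat\Sigma}\rightarrow\OO_B\qquad\text{on }B(U_\alpha)\setminus Z.$$
It vanishes exactly when $s_\alpha$ maps $B(\X_\alpha)\setminus Z$ into the cone over
$\cS$. By Proposition~\ref{etale}, it is given on $G\cap B(U_\alpha)$ by a section
$\sigma_\alpha$ of $\N_{k+1}$, and $\sigma_\alpha$ extends to $B(U_\alpha)\setminus Z$.
The construction is equivariant for scaling, so $\sigma_\alpha$ has degree $1$.

On $U_\alpha\cap U_\beta$, choose an isomorphism between $(\X_\alpha,\OO(1))$ and
$(\X_\beta,\OO(1))$ which is the identity over $\bar R$. The two embeddings then differ
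by $\epsilon\tilde c_{\alpha\beta}$, where $\tilde c_{\alpha\beta}$ is a section of
$V^*\otimes L$. The images $c_{\alpha\beta}$ in $N_X$ form the usual cocycle
obstructing the gluing of the $\X_\alpha$. Under this isomorphism
$s_\alpha=s_\beta+\epsilon\,v(\tilde c_{\alpha\beta}|_\xi)$, and Taylor's formula gives
$$\sigma_\alpha-\sigma_\beta=c_{\alpha\beta}^{[k+1]}.$$
Let $\nu_\alpha$ be as in Proposition~\ref{fields}(3), and modify the lifting
$\X_\alpha$ by $-\nu_\alpha$. Then both $c_{\alpha\beta}$ and $\sigma_\alpha$ become
zero. The new liftings glue to a flat $\X\subset\PP^N_R$ with
$\Sigma_k(\X)\subset\cS$, as required.

A second solution agrees with $\X$ over $\bar R$, so it differs from $\X$ by some
$c\in H^0(N_X)$. The same computation gives $c^{[k+1]}=0$, hence $c=0$. Thus
$\cS\mapsto\X$ is a morphism of deformation functors. It is injective, since
$\cS=\Sigma_k(\X)$. In particular it is injective on tangent spaces, and so it is a
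closed immersion.
\end{proof}

\begin{cor}\label{open}
Suppose that $L$ satisfies $D_k$.
\begin{enumerate}
\item Given a neighborhood $\mathcal U$ of $[X]$ in $\Hilb$, all points of some
neighborhood of $[\Sigma]$ are $k$-th secant varieties of smooth members of
$\mathcal U$.
\item If $H^1(\OO_X)=H^1(T_X)=0$, then $\Sigma$ is rigid.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $R$ be the complete local ring of $\Hilb$ at $[\Sigma]$, and let $\cS$ be the
universal family over it. Theorem~\ref{main} gives a morphism
$\Spec R\rightarrow\mathcal U$, and so a smooth family $\X$ over $R$. If a form $F$
vanishes on $\cS$, then the multihomogeneous components of $F(v_0+\dots+v_k)$ are
sections of line bundles on $\X^{k+1}$ which vanish modulo every power of $\m_R$. They
are therefore zero. Hence $\Sigma_k(\X_t)\subset\cS_t$ for every geometric point $t$ of
$\Spec R$.

The scheme $\cS_t$ is integral of dimension $\dim\Sigma$, because geometric integrality
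is open in proper flat families. By semicontinuity
$\dim\Sigma_k(\X_t)\geq\dim\Sigma$. So $\Sigma_k(\X_t)=\cS_t$. The secant varieties of
smooth members of $\mathcal U$ with the Hilbert polynomial of $X$ form a constructible
subset of $\Hilb$. We have shown that it contains every generization of $[\Sigma]$, so
it contains a neighborhood of $[\Sigma]$.

(2) The hypothesis gives $H^1(P^1(L)^*\otimes L)=0$, so
$V^*\otimes V\rightarrow H^0(N_X)$ is surjective. This map factors through the
injection $H^0(N_\Sigma)\rightarrow H^0(N_X)$ of Theorem~\ref{main}. Hence the tangent
space to the orbit of $[\Sigma]$ is the whole tangent space of $\Hilb$.
\end{proof}

\subsection{Curves}

We need two results of Ein, Niu and Park \cite{enp}, \cite{enp2}. For a curve of genus
$g\geq1$ with $\deg L\geq2g+2k+1$, the singular locus of $\Sigma_k$ is $\Sigma_{k-1}$
(where $\Sigma_0=X$), and the Hilbert polynomial of $\Sigma_k$ depends only on $g$,
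$\deg L$ and $k$.

\begin{thm}\label{forcurves}
Let $X$ be a non-hyperelliptic curve of genus $g\geq3$, and let
$\deg L\geq6g+2k-1$. Then the conclusions of Theorem~\ref{main} hold, and
$(\Hilb,[\Sigma])\cong(\Hilb,[X])$. In particular $\Hilb$ is smooth of dimension
$(N+1)^2+4g-4$ at $[\Sigma]$, and $\Sigma$ is not smoothable in $\PP^N$.
\end{thm}

\begin{proof}
Theorem~\ref{main} applies by Proposition~\ref{Dcurves}. Since $L$ is non-special,
$[X]$ has a smooth irreducible neighborhood $\mathcal U$ of dimension
$\chi(N_X)=(N+1)^2+4g-4$ which parametrizes smooth linearly normal curves $X_t$.

The map $t\mapsto[\Sigma_k(X_t)]$ is a morphism on a dense open subset of $\mathcal U$.
It is injective, as $X_t$ is recovered by taking singular loci repeatedly. The limit of
$\Sigma_k(X_t)$ along a general arc through $[X]$ contains $\Sigma$ and has the same
Hilbert polynomial, so it equals $\Sigma$. Hence
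$\dim_{[\Sigma]}\Hilb\geq\dim\mathcal U$, and the closed immersion of
Theorem~\ref{main} is an isomorphism. The last claim follows from
Corollary~\ref{open}(1).
\end{proof}

\begin{remark}
Some hypothesis on the curve is needed. For the rational normal curve of degree
$d\geq2k+2$, the variety $\Sigma_k$ is cut out, in the expected codimension, by the
maximal minors of a $(k+2)\times(d-k)$ Hankel matrix. Replacing this by a general
matrix of linear forms gives a flat deformation which is nonsingular in codimension
two, and so is not the secant variety of a rational normal curve. We make no claim for
elliptic or hyperelliptic curves, for which the Gaussian map in
Proposition~\ref{Dcurves} is not surjective.
\end{remark}

\subsection{Higher Dimensions}

\begin{proof}[Proof of Theorem~\ref{intro}]
Combine Proposition~\ref{Dgeneral}, Theorem~\ref{main} and Corollary~\ref{open}.
\end{proof}

\begin{cor}\label{components}
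In Theorem~\ref{intro} one may choose $a_0$ so that the following also holds. For every
irreducible component $\cH$ of $\Hilb$ through $[X]$, the $k$-th secant varieties of
the general members of $\cH$ are dense in an irreducible component of $\Hilb$ of the
same dimension. This component is generically smooth if $\cH$ is.
\end{cor}

\begin{proof}
Take $a_0$ so large that also $H^1(L)=0$. The hypotheses of Lemmas~\ref{parttwo} and
\ref{position} verified in Proposition~\ref{Dgeneral} are then open conditions, so a
general member $X_t$ of $\cH$ satisfies $D_k$. By generic flatness, the varieties
$\Sigma_k(X_t)$ form a flat family over a dense open subset of $\cH_{\rm red}$. For
general $t$ we obtain maps of formal germs
$$(\cH_{\rm red},t)\rightarrow(\Hilb,[\Sigma_k(X_t)])\rightarrow(\Hilb,[X_t]).$$
The second is a closed immersion. By the uniqueness in Theorem~\ref{main}, the
composite is the inclusion of the reduced germ. Both claims follow.
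\end{proof}

\begin{cor}\label{veronese}
Let $n\geq2$ and $d\geq9$. If $1\leq k\leq\frac{1}{n+1}\binom{n+d-4}{n}$, then the
$k$-th secant variety of the $d$-th Veronese embedding of $\PP^n$ is rigid.
\end{cor}

\begin{proof}
By \cite{ah1}, $k$ general double points impose independent conditions on forms of
degree $e\geq5$ whenever $k(n+1)\leq\binom{n+e}{n}$. Apply this with $e=d-4$, and use
Proposition~\ref{Dveronese} and Corollary~\ref{open}(2).
\end{proof}

\begin{remark}\label{sharp}
Theorem~\ref{intro} does not extend to all proper secant varieties. Let $X=\PP^2$ and
$L=\OO(d)$, where $d\geq6$ is divisible by $3$, and let $k=(h^0(L)-4)/3$. By
\cite{ah1}, $\Sigma_k$ is a hypersurface. It deforms to a smooth hypersurface, whereas
a proper secant variety of a nondegenerate variety is singular along that variety. We
have not tried to optimize the constant $7n$.
\end{remark}

\end{document}
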